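\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-2}
\usepackage{braket}
\usepackage{hyperref}
\newcommand{\db}{\bar\partial}
\newcommand{\br}{\mathbf{r}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\np}{\mathbf{n}_\parallel}
\newcommand{\nt}{\mathbf{n}_\perp}

\begin{document}

\title{Laughlin states from $s$-wave collisions in a fermionic spin-momentum lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a three-state spin-momentum lattice in which fermions with ordinary $s$-wave repulsion have the $\nu=1/3$ Laughlin state as an exact ground state. The atom-laser coupling is static, is given in closed form, and has two dark states at every position. In the deep-lattice limit its lowest Chern band is exactly flat and is separated from the other bands by a gap of the order of the cyclotron energy. Unlike the ideal bands of existing flux lattices, this band allows identical fermions to collide. We prove that the band-projected interaction has a gap above the Laughlin states that is bounded below independently of the atom number. Two spin states cannot give an interacting flat band in the same limit. All results are analytic.
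\end{abstract}

\maketitle

Light-induced gauge fields offer a route to fractional quantum Hall physics with neutral atoms~\cite{RMP}. Optical flux lattices~\cite{Cooper2011} are attractive for this purpose because they need neither rotation nor periodic driving, and they can be designed as hopping models on a lattice of spin and momentum states~\cite{CooperMoessner}. For bosons, exact diagonalization finds Laughlin and Moore--Read states in a three-state lattice~\cite{CooperDalibard2013}. More recently, two-state dark lattices have been found whose lowest band becomes exactly flat and ideal when the lattice is deep~\cite{Nascimbene,SommerCooper,Burba}.

Fermions are harder. The orbitals of those ideal bands share a single spinor at each position, so the Pauli principle removes the contact interaction entirely. Several ways around this are known. Non-adiabatic motion restores an interaction in shallow flux lattices~\cite{CooperDalibard2011}, where the band is dispersive. Spin-orbit coupling added to a uniform magnetic field mixes Landau levels, and contact interactions then favor fermionic Laughlin states~\cite{Burrello2011,Burrello2015}; that field has to be supplied separately, for example by rotation. Fractional Chern insulators with contact interactions have also been studied numerically in twisted bilayer optical lattices~\cite{Yang} and constructed exactly in Hubbard models~\cite{Herzog}. Flat bands built from derivatives of holomorphic functions, which we will need, are known in chiral models and in Hamiltonians with specially designed kinetic terms~\cite{Fujimoto,LiuGLL,Spasic}.

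Lauria \emph{et al.}~\cite{Lauria} realized a spin-momentum (SM) lattice with three spin states of fermionic $^{87}$Sr, as a step towards fractional Hall states. Their lattice carried no programmed flux. Its flux-carrying version~\cite{CooperDalibard2013} has one lowest dressed state, so its fermions would also stop interacting as the lattice is deepened. Here we show that a different choice of links between the same three states gives an exactly flat band, a nonvanishing interaction, and a provably gapped Laughlin ground state. The collision mechanism is that of Ref.~\cite{Burrello2015}. What is new is its exact realization by a static periodic coupling, with the free-particle kinetic energy, no external field, and the smallest possible number of spin states. The work is theoretical and reports no measurements or simulations.

\emph{Implementation.} We measure momenta in a unit $\hbar q$ and energies in $\hbar^2q^2/2m$. An atom with spin states $X,Y,Z$ moves in the plane with
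\begin{equation}\label{H}
H_\Lambda=-\nabla^2+\Lambda\,[1-P(\br)]+U(\br),
\end{equation}
where $P=\sum_\pm\ket{e_\pm}\bra{e_\pm}$ projects onto two dark states, $\Lambda$ is the light shift of the bright state, and $U=PUP$ does not depend on $\Lambda$. In the deep-lattice limit $\Lambda\to\infty$ the wavefunction is $\psi_+\ket{e_+}+\psi_-\ket{e_-}$, as in a tripod scheme~\cite{Ruseckas}.

The design depends on an integer $M\geq1$, through
\begin{equation}\label{r}
r=9(1+1/M)^2-4,\qquad \lambda=\ln r .
\end{equation}
It is built from a ladder of states $\ket{s}=e^{-i\kappa_sy}\ket{\sigma_s}$. The spin $\sigma_s$ runs cyclically through $X,Y,Z$, and the momenta are
\begin{equation*}
\kappa_0=\kappa_1=0,\quad \kappa_2=\kappa_3=-M,\quad \kappa_{s+4}=\kappa_s+1 .
\end{equation*}
One period along $x$ consists of the six strips in Table~\ref{Strips} and has length $a=4\lambda/M+2\lambda/(M+1)$. The next period repeats it with $s\to s+4$. Let $\xi\in[0,1]$ be the fractional position across a strip. Fix a smooth nondecreasing function $S(\xi)$ that equals 0 near $\xi=0$ and 1 near $\xi=1$. An entry $s\to s+2$ in the table stands for the state $\cos(\pi S/2)\ket{s}+\sin(\pi S/2)\ket{s+2}$.

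\begin{table}[t]
\caption{\label{Strips}One period of the lattice. The dark states take turns to climb the ladder, and they are coupled to each other only in strips 1 and 4. The last column gives the coefficients $v_\pm$ of Eq.~(\ref{chi}) at the end of each strip; they start from $(M+1,0)$.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
Strip & Width & $e_+$ & $e_-$ & $(v_+,v_-)$\\
\hline
1 & $\lambda/M$ & $0$ & $1$ & $(2M/3,M/3)$\\
2 & $\lambda/M$ & $0\to2$ & $1$ & $(2M/3,M/3)$\\
3 & $\lambda/M$ & $2$ & $1\to3$ & $(2M/3,M/3)$\\
4 & $\lambda/M$ & $2$ & $3$ & $(M,-1)$\\
5 & $\lambda/(M+1)$ & $2\to4$ & $3$ & $(M,-1)$\\
6 & $\lambda/(M+1)$ & $4$ & $3\to5$ & $(M,-1)$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Each dark state feels a vector potential $\mu_\pm(x)=i\braket{e_\pm|\partial_ye_\pm}$ along $y$. Both rise by one unit per period, so the mean field is $B=1/a$ and the cyclotron energy is $\hbar\omega_c=2B$. In the dark basis we take
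\begin{equation}\label{U}
U=W(x)-\mathrm{diag}\big(\|\nabla e_\pm\|^2-\mu_\pm^2+\mu_\pm'\big),
\end{equation}
where a prime denotes $d/dx$. The matrix $W$ vanishes outside strips 1 and 4. In strip 1 we set $w=1/(1+r)$ and $u=u_1+(u_2-u_1)S$. In strip 4 we set $w=r/(1+r)$ and $u=-u_2+(u_2-u_1)S$. The constants are
\begin{equation*}
u_1=\frac{M+1}{1+r},\quad u_2=\frac{M(2+r)}{3(1+r)},\quad R^2=\frac{(M+1)^2}{1+r}.
\end{equation*}
In the basis $\np=(\sqrt w,\sqrt{1-w})$, $\nt=(\sqrt{1-w},-\sqrt w)$,
\begin{equation}\label{W}
W=\begin{pmatrix}2u'&2\rho'\\ 2\rho'&(\rho''-2u\rho')/\rho\end{pmatrix},\quad \rho=\sqrt{R^2-u^2+u'} .
\end{equation}
This completes the definition of the coupling.

The coupling is smooth and has period $2\pi$ in $y$. A shift by $a$ along $x$ permutes $X,Y,Z$ cyclically. Its Fourier components therefore transfer momenta $(2\pi j/3a,\,l)$, with $j$ an integer and $l=0,\pm M,\pm(M+1)$. In the eigenbasis of the permutation, such a transfer advances the spin label by $j$ modulo 3. Equation~(\ref{H}) is thus an SM lattice with cyclic three-state labeling, as in Ref.~\cite{Lauria}, but with links of longer range.

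\emph{Flat band.} Let $z=x+iy$, and let $\LL$ be the lowest Landau level, that is, the entire functions $f(z)$ that are square integrable with weight $G=e^{-Bx^2}$. In the deep-lattice limit the energy is nonnegative, and its zero modes are exactly
\begin{equation}\label{J}
\psi=Jf\equiv\chi_0(x)\,f(z)+\chi_1(x)\,\partial f(z),\qquad f\in\LL,
\end{equation}
with $\partial=\partial/\partial z$ and the real two-component vectors
\begin{equation}\label{chi}
\chi_1=(\sqrt{h_+},\sqrt{h_-}),\quad \chi_0=(v_+\sqrt{h_+},v_-\sqrt{h_-}) .
\end{equation}
Here $h_\pm\propto\exp(-2\int^x\mu_\pm)$, and $v_\pm(x)$ interpolate between the values in Table~\ref{Strips}. The zero modes form one band with Chern number of modulus 1. All other states have energy at least $c\,\hbar\omega_c$. Throughout, $c$ denotes positive constants that depend only on the profile $S$, and in particular not on $M$.

The reason for the flatness is an identity. Because $v_+\neq v_-$ everywhere, any dark wavefunction can be written as $\psi=\chi_0f+\chi_1f_1$ with two unconstrained functions $f,f_1$. Its energy is then a sum of squares,
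\begin{align}\label{SOS}
\En[\psi]=4\int d^2r\,\Big[&\,h\,|\db f_1+\alpha\,\db f|^2+(h_\perp-p)\,|\db f|^2\nonumber\\
&+p\,|\partial f-f_1|^2\Big].
\end{align}
We have defined $h=|\chi_1|^2$, $\alpha=\chi_0\!\cdot\!\chi_1/h$ and $h_\perp=|\chi_0|^2-h\alpha^2$. The weight $p$ equals $hu'/2$ in strips 1 and 4, vanishes elsewhere, and obeys $0\leq p<h_\perp$. The first two squares make $f$ and $f_1$ holomorphic, as in the Aharonov--Casher argument~\cite{AC}. The third sets $f_1=\partial f$ on an open set, and hence everywhere. It selects one band out of two, and that band has no common spinor. The identity and the gap are derived in the Supplementary material.

\emph{Laughlin states.} We now add a spin-independent repulsion $g\sum_{i<j}\delta(\br_i-\br_j)$, $g>0$, between $N\geq2$ fermions. A state in the flat band is $\Psi=J^{\otimes N}F$, with $F(z_1,\dots,z_N)$ holomorphic and antisymmetric. At $z_1=z_2$, antisymmetry gives $F=\partial_1\partial_2F=0$ and $\partial_2F=-\partial_1F$. Therefore
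\begin{equation}\label{contact}
\Psi\big|_{\br_1=\br_2}=(\chi_1\otimes\chi_0-\chi_0\otimes\chi_1)\;J^{\otimes(N-2)}\partial_1F\big|_{z_1=z_2}.
\end{equation}
The spin factor has squared norm $2hh_\perp>0$. The interaction energy thus vanishes precisely when $F$, which is odd in each $z_i-z_j$, has a zero of third order at every coincidence. The one-body energy and the interaction are both nonnegative. The states of zero total energy are therefore exactly the normalizable states
\begin{equation}\label{Laughlin}
\Psi=J^{\otimes N}\Big[F_{\rm sym}(z_1,\dots,z_N)\prod_{i<j}(z_i-z_j)^3\Big],
\end{equation}
with $F_{\rm sym}$ symmetric and entire. These are the Laughlin state~\cite{Laughlin} and its quasihole and edge states. The statement holds for every $M$, $N$ and $g$, and does not use a projection onto the lowest band. On a torus with $N_\phi$ flux quanta the same vanishing condition has three solutions for $N_\phi=3N$ and none for $N_\phi<3N$~\cite{HaldaneRezayi}.

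For the excitation gap we use the interaction $H_{\rm int}$ projected onto the flat band, as is usual for weak contact interactions in two dimensions. Let $\Pi_0$ project onto the states (\ref{Laughlin}). For every $M\geq10$ and every $N$, on the plane,
\begin{equation}\label{gap}
H_{\rm int}\;\geq\;c\,g\,(1-\Pi_0).
\end{equation}
The proof compares $H_{\rm int}$ with Haldane's $V_1$ pseudopotential~\cite{Haldane}, whose uniform gap was established recently~\cite{OpenAI,Gao}. The comparison is possible because $J$ is close to a multiple of an isometry. The deviation is exponentially small in $M$ and is below 1\% for $M\geq10$. We control it uniformly in $N$ with the auxiliary-fermion method of Liu and Zhu~\cite{LiuZhu}.

Three spin states are the minimum. With two, a strong coupling of fixed rank leaves either one dark state, in which fermions do not collide, or two, in which case no band is flat. At finite $\Lambda$ our band acquires a width $O(1/\Lambda)$. On any fixed torus the Laughlin triplet survives for large enough $\Lambda$, and it also survives truncation of the coupling to a large but finite number of links.

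\emph{Conclusion and outlook.} A three-state SM lattice can have an exactly flat Chern band in which $s$-wave collisions produce a gapped fermionic Laughlin state. This extends to fermions the exact solvability that ideal flux lattices~\cite{SommerCooper,Burba} provide for bosons in the same deep-lattice limit. It requires neither dipolar forces nor a $p$-wave resonance. Since two atoms never meet in the states (\ref{Laughlin}), these states are also unaffected by zero-range two-body loss.

The construction is not yet an experimental design. It calls for shaped coupling profiles in place of the nine frequencies of Ref.~\cite{Lauria}, and we have not worked out a level scheme. We have not evaluated the constants $c$, and the scale $g\hbar^2q^2/2m$ in Eq.~(\ref{gap}) is a factor of order $M^2$ below $g$ times the recoil energy of the links. Our finite-depth estimate is not uniform in system size. The profile $S$ and the strip widths leave room to optimize the gap and to reduce the number of links, which is the natural next step.

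\clearpage

\section*{Supplementary material}

We write $A\lesssim A'$ or $A=O(A')$ for bounds whose constant depends only on $S$, and $A\asymp A'$ if the bound holds both ways. The subsection on finite depth is the only exception. From Eq.~(\ref{r}),
\begin{equation}\label{ranges}
5<r\leq32,\qquad 5\lambda\leq Ma\leq6\lambda ,
\end{equation}
so that $B\asymp M$ and $a<21$.

\subsection{Model.}

Within each strip, $e_+$ and $e_-$ involve disjoint sets of bare spins. The kinetic energy therefore has no cross terms between them. For each one,
\begin{align*}
\|\nabla(\psi_\pm e_\pm)\|^2={}&|\partial_x\psi_\pm|^2+|(\partial_y-i\mu_\pm)\psi_\pm|^2\\
&+(\|\nabla e_\pm\|^2-\mu_\pm^2)|\psi_\pm|^2 .
\end{align*}
Define $D=\partial_x+i\partial_y+\mathrm{diag}(\mu_+,\mu_-)$. The first two terms integrate to $\int(|(D\psi)_\pm|^2+\mu_\pm'|\psi_\pm|^2)$. With Eq.~(\ref{U}), the energy of a dark wavefunction is
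\begin{equation}\label{E}
\En[\psi]=\int d^2r\,\big(|D\psi|^2+\psi^\dagger W\psi\big).
\end{equation}

\emph{The weights $h_\pm$.} In a step $s\to s+2$ the vector potential is $\kappa_s+(\kappa_{s+2}-\kappa_s)\sin^2(\pi S/2)$. Each step of $\mu_-$ is a copy of the preceding step of $\mu_+$, delayed by one strip width. Hence $\int(\mu_+-\mu_-)\,dx$ equals $-\lambda$ over strips 2 and 3, and $+\lambda$ over strips 5 and 6.

We normalize $h_+/h_-=1/r$ in strip 1. This ratio then rises monotonically to $r$ in strip 4 and falls monotonically back to $1/r$. In strips 1 and 4 we thus have $h_+/h=w$. Everywhere,
\begin{equation}\label{sigma}
\frac{h_+h_-}{h^2}\geq\sigma^2\equiv\frac{r}{(1+r)^2}.
\end{equation}

Since $\mu_+-\mu_-$ has zero mean, we can place the origin of $x$ so that both periodic functions $\mu_\pm-Bx$ have zero mean. Then $h_\pm/G$ are periodic. Their logarithmic derivatives are $O(M)$ and their period is $O(1/M)$. With a suitable common factor, $h_\pm\asymp G$.

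\emph{The coefficients $v_\pm$.} Equation~(\ref{ranges}) gives
\begin{equation*}
u_2-u_1=\frac{M(2+r)-3(M+1)}{3(1+r)}\geq\frac{M}{99},
\end{equation*}
so $u'\geq0$ in strips 1 and 4. Using $9(M+1)^2=(r+4)M^2$, we find
\begin{equation}\label{ends}
R^2-u_1^2=\sigma^2(M+1)^2,\qquad R^2-u_2^2=\sigma^2M^2/9 .
\end{equation}
Since $|u|\leq u_2$, the function $\rho$ is smooth and positive.

In these two strips $\mu_+=\mu_-\equiv\mu$ is constant, equal to $0$ in strip 1 and $-M$ in strip 4. There we define $v_\pm$ by
\begin{equation}\label{chimix}
\chi_1=\sqrt h\,\np,\qquad \chi_0=\sqrt h\,\big[(u-\mu)\np+\rho\,\nt\big].
\end{equation}
Explicitly,
\begin{equation*}
v_+=u-\mu+\frac{(1-w)\rho}{\sigma},\qquad v_-=u-\mu-\frac{w\rho}{\sigma}.
\end{equation*}
By Eq.~(\ref{ends}), $(v_+,v_-)$ goes from $(M+1,0)$ to $(2M/3,M/3)$ in strip 1. It goes from $(2M/3,M/3)$ to $(M,-1)$ in strip 4. We hold $v_\pm$ constant in the other strips and extend them by
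\begin{equation}\label{vper}
v_\pm(x+a)=v_\pm(x)-1 .
\end{equation}
The pieces join smoothly. This closure of the cycle is the purpose of the choice (\ref{r}). The functions $v_\pm+Bx$ and $\alpha+Bx$ are periodic and $O(M)$.

\emph{Positivity.} In strips 1 and 4 we have $h_\perp=h\rho^2$, so $h_\perp-p=h(R^2-u^2+u'/2)$. Elsewhere $p=0$ and $h_\perp=h_+h_-(v_+-v_-)^2/h$, with $v_+-v_-\geq M/3$. Equations (\ref{sigma}) and (\ref{ends}) then give, at every point,
\begin{equation}\label{pos}
h_\perp\geq h_\perp-p\geq\sigma^2M^2h/9 .
\end{equation}
The periodic function $p/G$ is nonnegative and $O(M^2)$. Its mean is $\gtrsim(u_2-u_1)/a\gtrsim M^2$.

\subsection{Sum of squares.}

By construction $D\chi_1=0$. Set $\eta=D\chi_0$. For $\psi=\chi_0f+\chi_1f_1$,
\begin{equation*}
D\psi=2\omega+\eta f,\qquad \omega=\chi_0\,\db f+\chi_1\,\db f_1 .
\end{equation*}
Splitting $\omega$ along and across $\chi_1$ gives
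\begin{equation*}
|\omega|^2=h|\db f_1+\alpha\db f|^2+h_\perp|\db f|^2 .
\end{equation*}
Outside strips 1 and 4, $\eta$, $W$ and $p$ all vanish. The integrands of Eqs.~(\ref{E}) and (\ref{SOS}) therefore agree there.

Inside these strips, $h'=-2\mu h$ and $\eta=\sqrt h\,(u'\np+\rho'\nt)$. The definition of $\rho$ gives $\rho\rho'=u''/2-uu'$. From Eqs.~(\ref{W}) and (\ref{chimix}) we obtain
\begin{align*}
\eta\cdot\chi_1&=2p, & \eta\cdot\chi_0&=p',\\
W\chi_1&=2\eta, & W\chi_0&=\eta'-\mu\eta .
\end{align*}
In particular,
\begin{equation*}
\chi_0\cdot W\chi_0=(\chi_0\cdot\eta)'-(\chi_0'+\mu\chi_0)\cdot\eta=p''-|\eta|^2 .
\end{equation*}
Hence
\begin{align*}
|D\psi|^2&=4|\omega|^2+|\eta|^2|f|^2+4\,\mathrm{Re}\,\bar f\,(p'\db f+2p\,\db f_1),\\
\psi^\dagger W\psi&=(p''-|\eta|^2)|f|^2+4p'\,\mathrm{Re}\,\bar ff_1+4p|f_1|^2 .
\end{align*}
The weight $p$ vanishes near the edges of the strip, so we may integrate by parts:
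\begin{align*}
\int2p\,\bar f\,\db f_1&=-\int\big(p'\bar f+2p\,\overline{\partial f}\,\big)f_1,\\
4\,\mathrm{Re}\!\int p'\bar f\,\db f&=\int\big[4p(|\partial f|^2-|\db f|^2)-p''|f|^2\big].
\end{align*}
The second line follows from $|\partial f|^2-|\db f|^2=\db(\bar f\partial f)-\partial(\bar f\db f)$ and $\partial=\partial_x-\db$. On adding the terms, those containing $p'$, $p''$ and $|\eta|^2$ cancel. What remains is
\begin{equation*}
4\int\big(|\omega|^2-p|\db f|^2+p|\partial f-f_1|^2\big),
\end{equation*}
which proves Eq.~(\ref{SOS}).

\subsection{Band structure.}

\emph{Orbitals.} Every $f\in\LL$ is a superposition of the functions $e^{kz}$ with $k$ real. Their images
\begin{equation*}
\psi_k=e^{kz}(\chi_0+k\chi_1)
\end{equation*}
are zero modes, and are orthogonal because of their $y$ dependence. The operator $J^\dagger J$ is therefore multiplication by
\begin{equation}\label{t}
t(k)=\frac{e^{-ak^2}}{\sqrt{\pi a}}\int dx\,e^{2kx}\,(\chi_0+k\chi_1)^2 ,
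\end{equation}
where we used $\int dx\,Ge^{2kx}=\sqrt{\pi a}\,e^{ak^2}$. By Eq.~(\ref{vper}), $t(k+1)=t(k)$. It is continuous and positive, so $J$ is bounded and has a bounded inverse on its range. Moreover,
\begin{equation*}
|\chi_0+k\chi_1|^2\lesssim G\,[M^2+(k-Bx)^2],
\end{equation*}
and the Gaussian average of $(k-Bx)^2$ is $B/2$. Thus $t\lesssim M^2$.

\emph{Chern number.} Let $\mathcal T$ be the translation by $a$ combined with the cyclic spin permutation. It commutes with $H_\Lambda$ and with translation by $2\pi$ along $y$. For normalized orbitals, Eq.~(\ref{vper}) gives $\mathcal T\psi_k=\psi_{k+1}$. The Bloch states $\sum_je^{ijk_xa}\psi_{k+j}$ are smooth in $(k_x,k)$ and periodic in $k_x$. Under $k\to k+1$ they acquire the factor $e^{-ik_xa}$, which winds once across the zone. The zero modes thus form a single band with Chern number of modulus 1.

\emph{Band gap.} Let $\|\cdot\|_G$ be the norm with weight $G$, and put $\partial_G=\partial-Bx$. In this norm $\db^\dagger=-\partial_G$ and $[\db,\db^\dagger]=B/2$. Any function $f$ orthogonal to $\LL$ therefore obeys the Landau-level bounds
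\begin{equation}\label{ladder}
\|f\|_G^2\leq\frac2B\|\db f\|_G^2,\qquad \|\partial_Gf\|_G^2\leq2\|\db f\|_G^2 .
\end{equation}
Take any $\psi=\chi_0f+\chi_1f_1$ of finite energy $\En$. Subtracting a zero mode changes none of the squares in Eq.~(\ref{SOS}), so we may assume $f\perp\LL$. Put $\varphi=f_1-Bxf$. Then
\begin{align*}
\db f_1+\alpha\db f&=\db\varphi+Bf/2+(\alpha+Bx)\db f,\\
\partial f-f_1&=\partial_Gf-\varphi,\\
\|\psi\|^2&\lesssim M^2\|f\|_G^2+\|\varphi\|_G^2 .
\end{align*}
The second square in Eq.~(\ref{SOS}), together with Eqs.~(\ref{pos}) and (\ref{ladder}), gives
\begin{equation*}
\|\db f\|_G^2+\|\partial_Gf\|_G^2\lesssim\En/M^2,\qquad \|f\|_G^2\lesssim\En/M^3 .
\end{equation*}
The first square then gives $\|\db\varphi\|_G^2\lesssim\En$. Write $\varphi=\varphi_0+\varphi_\perp$ with $\varphi_0\in\LL$ and $\varphi_\perp\perp\LL$. By Eq.~(\ref{ladder}), $\|\varphi_\perp\|_G^2\lesssim\En/M$. The third square and $p\lesssim M^2G$ give
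\begin{equation*}
\int p|\varphi_0|^2\lesssim\En+M^2\big(\|\partial_Gf\|_G^2+\|\varphi_\perp\|_G^2\big)\lesssim M\En .
\end{equation*}

The left side is diagonal in $k$. For each $k$ it is the average of $p/G$ over a Gaussian of variance $a/2$. Folded into one period, that Gaussian has density $\gtrsim1/a$, because $a<21$. Hence $\int p|\varphi_0|^2\gtrsim M^2\|\varphi_0\|_G^2$, and $\|\varphi_0\|_G^2\lesssim\En/M$.

Collecting terms, the squared distance from the original $\psi$ to $J\LL$ is $\lesssim\En/M$. There are therefore no further zero modes, and the gap is $\Delta\gtrsim M\asymp\hbar\omega_c$.

\emph{Torus.} Take sides $N_xa$ and $2\pi N_y$, with integers $N_x,N_y$ and $N_x$ a multiple of 3. Periodicity of the spinor is equivalent, for $\psi=Jf$, to
\begin{equation*}
f(z+2\pi iN_y)=f(z),\quad f(z+N_xa)=e^{N_xz+N_x^2a/2}f(z).
\end{equation*}
The factor produced by differentiating the second condition is cancelled by Eq.~(\ref{vper}). These conditions define the $N_\phi=N_xN_y$ theta functions of the lowest Landau level. The derivations of Eq.~(\ref{SOS}) and of the band gap apply unchanged.

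\subsection{Orbital normalization.}

We now show that $t(k)$ is nearly constant. Equation~(\ref{t}), with the square read as a bilinear product, defines an entire function of $k=k_1+ik_2$. By Eq.~(\ref{pos}),
\begin{align*}
|(\chi_0+k\chi_1)^2|&\leq|\chi_0+k_1\chi_1|^2+k_2^2h\\
&\leq\Big(1+\frac{9k_2^2}{\sigma^2M^2}\Big)|\chi_0+k_1\chi_1|^2,
\end{align*}
because $h_\perp\leq|\chi_0+k_1\chi_1|^2$. Consequently
\begin{equation*}
|t(k)|\leq\Big(1+\frac{9k_2^2}{\sigma^2M^2}\Big)e^{ak_2^2}\,t(k_1).
\end{equation*}
Write $t=\sum_lt_le^{2\pi ilk}$, and shift the contour for $t_l$ to $k_2=-\pi l/a$. This gives
\begin{equation*}
\frac{|t_l|}{t_0}\leq\Big(1+\frac{9\pi^2l^2}{\sigma^2M^2a^2}\Big)e^{-\pi^2l^2/a}\leq(1+11l^2)\,e^{-\pi^2l^2/a}.
\end{equation*}
In the last step we used $Ma\geq5\lambda$ and $1/(\sigma\lambda)^2=4\cosh^2(\lambda/2)/\lambda^2<3$. This function of $\lambda$ is log-convex, so it suffices to check the bound at $r=5$ and $r=32$.

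The period $a$ decreases with $M$. At $M=10$ we have $r=6.89$ and $a<1.13$. For all $M\geq10$ it follows that $\pi^2/a>8.7$ and $|t/t_0-1|<0.0041$. Therefore
\begin{equation}\label{eps}
\epsilon\equiv1-t_{\min}/t_{\max}<1/100 .
\end{equation}

\subsection{Many-body gap.}

Let $P^{(1)}$ project a pair of particles in $\LL$ onto relative angular momentum one, and let $H_1=\sum_{i<j}P^{(1)}_{ij}$. We use one external result. For any number of fermions on the plane,
\begin{equation}\label{input}
H_1^2\geq\gamma H_1,\qquad \gamma=1/5 .
\end{equation}
An inequality of this form was first proved on large spheres, with constant $1/25$~\cite{OpenAI}. The planar statement with the constant above is from Ref.~\cite{Gao}. Any positive $\gamma$ would serve, at the price of a larger threshold for $M$.

\emph{Reduction to a pseudopotential.} The magnetic length of $\LL$ is $\sqrt a$. In the symmetric gauge, the weight separates into center-of-mass and relative factors. The relative integral is $\int d^2\zeta\,|\zeta|^2e^{-|\zeta|^2/4a}=16\pi a^2$. For an antisymmetric two-body function this gives
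\begin{equation}\label{P1}
\braket{F|P^{(1)}|F}=16\pi a^2\int d^2r\,G^2\,|\partial_1F(z,z)|^2 .
\end{equation}
The formula holds in our gauge as well, because $F(z,z)=0$.

The map $Jt^{-1/2}$ is unitary from $\LL$ onto the flat band, and we use it to identify the two spaces. Define the one-body operator $K=(t_{\min}/t)^{1/2}$, which obeys $1-\epsilon\leq K^2\leq1$, and set
\begin{equation*}
H_K=\sum_{i<j}K_iK_jP^{(1)}_{ij}K_iK_j .
\end{equation*}
Equations (\ref{contact}) and (\ref{P1}) show that $H_{\rm int}$ and $H_K$ have the same kernel, and that
\begin{equation}\label{compare}
H_{\rm int}\geq\frac{g\,\min(hh_\perp/G^2)}{8\pi a^2\,t_{\min}^2}\,H_K\gtrsim g\,H_K .
\end{equation}
The last step uses $hh_\perp\gtrsim M^2G^2$, $a\lesssim1/M$ and $t\lesssim M^2$.

\emph{Auxiliary fermions.} A direct comparison of norms would lose a factor $(1-\epsilon)^N$. We avoid this by the dilation used in Ref.~\cite{LiuZhu}, and give the short version needed here.

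Let $\zeta_0$ and $\zeta_1$ be the orbitals of angular momentum 0 and 1, displaced to the coherent-state label $\zeta$. Let $d\nu=2\,d^2\zeta/\pi$. Displacing both orbitals displaces only the center of mass of the pair, by $\sqrt2\,\zeta$. Hence
\begin{equation}\label{frames}
\int d\nu\ket{\zeta_0\wedge\zeta_1}\bra{\zeta_0\wedge\zeta_1}=P^{(1)},\quad \int d\nu\ket{\zeta_i}\bra{\zeta_i}=2 .
\end{equation}

Let $\hat c$ be the fermion field on $\LL$, and introduce a second copy $\hat d$. Put $K'=(1-K^2)^{1/2}$, so that $\|K'\|^2\leq\epsilon$. The operators
\begin{equation*}
\hat b^\dagger(f)=\hat c^\dagger(Kf)+\hat d^\dagger(K'f)
\end{equation*}
obey the canonical anticommutation relations. Therefore
\begin{equation*}
\tilde H=\int d\nu\;\hat b^\dagger(\zeta_0)\hat b^\dagger(\zeta_1)\hat b(\zeta_1)\hat b(\zeta_0)
\end{equation*}
acts as $H_1$ on the $\hat b$ modes and trivially on the complementary modes. It inherits $\tilde H^2\geq\gamma\tilde H$ from Eq.~(\ref{input}).

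Take any $N$-particle state $\Phi$ with no $\hat d$ particles, and set $\Phi_\zeta=\hat c(K\zeta_1)\hat c(K\zeta_0)\Phi$. Then
\begin{equation*}
E\equiv\braket{\Phi|H_K|\Phi}=\braket{\Phi|\tilde H|\Phi}=\int d\nu\,\|\Phi_\zeta\|^2 .
\end{equation*}
The vector $\tilde H\Phi$ has three orthogonal parts, with zero, one and two $\hat d$ particles. The first is $H_K\Phi$. The other two are
\begin{gather*}
\int d\nu\,\big[\hat d^\dagger(K'\zeta_0)\hat c^\dagger(K\zeta_1)-\hat d^\dagger(K'\zeta_1)\hat c^\dagger(K\zeta_0)\big]\Phi_\zeta,\\
\int d\nu\;\hat d^\dagger(K'\zeta_0)\hat d^\dagger(K'\zeta_1)\,\Phi_\zeta .
\end{gather*}
Since the $\hat d$ modes start empty, the newly created particles form a separate tensor factor. We apply Bessel's inequality in the following form: if $\int d\nu\ket{o_\zeta}\bra{o_\zeta}\leq b$, then
\begin{equation*}
\Big\|\int d\nu\,o_\zeta\otimes\Xi_\zeta\Big\|^2\leq b\int d\nu\,\|\Xi_\zeta\|^2
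\end{equation*}
for any vectors $\Xi_\zeta$. For fermions, $\|\hat c^\dagger(K\zeta_i)\|\leq1$. By Eq.~(\ref{frames}), each of the two terms with one $\hat d$ particle has squared norm at most $2\epsilon E$. Their sum has squared norm at most $8\epsilon E$. The part with two $\hat d$ particles has squared norm at most $\epsilon^2E$. Thus
\begin{equation*}
\gamma E\leq\|\tilde H\Phi\|^2\leq\|H_K\Phi\|^2+(8\epsilon+\epsilon^2)E .
\end{equation*}
With Eq.~(\ref{eps}), this gives $H_K^2\geq H_K/10$ for every $N$. Hence $H_K\geq(1-\Pi_0)/10$, and Eq.~(\ref{compare}) yields Eq.~(\ref{gap}).

\subsection{Finite depth.}

In this subsection the constants $C$ may depend on $M$. Split a general wavefunction into $\phi=P\psi$ and $\beta=(1-P)\psi$. Its energy is
\begin{equation*}
\En[\phi]+2\,\mathrm{Re}\braket{\nabla\phi|\nabla\beta}+\|\nabla\beta\|^2+\Lambda\|\beta\|^2 .
\end{equation*}
The cross term involves only first derivatives of $\phi$, because
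\begin{equation*}
(1-P)\nabla^2\phi=(1-P)\big[2\nabla P\cdot\nabla\phi+(\nabla^2P)\phi\big].
\end{equation*}
It is therefore bounded by $C\|\beta\|(\En[\phi]+\|\phi\|^2)^{1/2}$, and
\begin{align}\label{depth}
\braket{\psi|H_\Lambda|\psi}\geq{}&(1-C/\Lambda)\,\En[\phi]-(C/\Lambda)\|\phi\|^2\nonumber\\
&+\|\nabla\beta\|^2+(\Lambda/2)\|\beta\|^2 .
\end{align}
The states $Jf$ remain trial states of zero energy. We apply the min-max principle at each quasimomentum. For large $\Lambda$, the lowest band lies in $[-C/\Lambda,0]$ and the next band lies above $\Delta-C/\Lambda$.

For a normalized state in the lowest band, Eq.~(\ref{depth}) bounds $\En[\phi]$, $\|\nabla\beta\|^2$ and $\Lambda\|\beta\|^2$ by $C/\Lambda$. Such a state lies within $C\Lambda^{-1/2}$ of the flat band in the Sobolev norm $H^1$. In particular, the Chern number is unchanged.

Now fix $g$ and a torus with $N_\phi=3N$. In two dimensions the $H^1$ norm controls the $L^4$ norm, and hence the matrix elements of the contact interaction. The band-projected many-body Hamiltonian, including the dispersion, is a finite matrix. In suitable orthonormal bases it differs from its deep-lattice limit by at most a constant times $\Lambda^{-1/2}$, where the constant depends on $M$, $g$ and the size. The limit has exactly three zero modes. For large $\Lambda$, the three lowest levels are therefore separated from the rest, and their eigenspace converges to the Laughlin triplet.

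Finally, the coupling is smooth, so its Fourier series converges uniformly, faster than any power of the number of terms. At fixed $\Lambda$, truncating the series is a bounded perturbation of arbitrarily small norm. It preserves all the conclusions of this subsection, up to an arbitrarily small error.

\subsection{Two spin states.}

Consider $-\nabla^2+U+\Lambda V$ with bounded periodic $2\times2$ matrices $U$ and $V\geq0$. Suppose that $V$ has the same rank at almost every point. This is automatic when $V$ is a finite sum of plane waves, and it includes the dark lattices of Refs.~\cite{Nascimbene,SommerCooper,Burba}. As $\Lambda\to\infty$, states of finite energy satisfy $V\psi=0$. There are three cases.

If the rank is two, no such states exist.

If the rank is one, all orbitals are multiples of one spinor at almost every point. Any two of them obey $\psi(\br)\wedge\psi'(\br)=0$, so every matrix element of the contact interaction between fermions vanishes.

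If the rank is zero, the Hamiltonian is $-\nabla^2+U$, which has no flat band by the argument of Thomas~\cite{Thomas}. That argument uses only the scalar form of the kinetic term and the boundedness of $U$. Along a suitable line of complex quasimomenta the inverse of the kinetic term tends to zero in norm, so $H(\mathbf k)-E$ becomes invertible. By the analytic Fredholm theorem, $E$ cannot be an eigenvalue at all real $\mathbf k$.

Within this class of deep lattices, an exactly flat band of interacting fermions thus requires at least three spin states. Equation~(\ref{H}), whose strong coupling has constant rank one, attains this minimum.

\end{document}
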